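\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[One-forms on fourfolds and varieties of general type]{Zeros of one-forms on fourfolds, varieties of general type and minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
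Schreieder proposed a cohomological criterion for the existence of a holomorphic one-form without zeros on a compact K\"ahler manifold. It is known to be valid up to dimension three and to fail from dimension five on. We show that it fails in dimension four, even for varieties of general type. We also construct a smooth projective variety of general type which fibres smoothly over the circle, and a counterexample to Kotschick's conjecture with nef canonical class. This answers two questions of Corr\^ea, Koll\'ar, Schreieder and Wang.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a conjecture that goes back to Kotschick \cite{Ko}.

\begin{conjecture}\label{conj}
The following two properties of a compact K\"ahler manifold $X$ are equivalent.
\begin{enumerate}[(A)]
\item Some holomorphic one-form on $X$ vanishes nowhere.
\item Some real closed one-form on $X$ vanishes nowhere. By \cite{Ti}, this means that $X$ is a $C^\infty$-fibre bundle over the circle.
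\end{enumerate}
\end{conjecture}

Schreieder \cite{S} approached the conjecture through a third property.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item For some $\omega\in H^0(X,\Omega^1_X)$, the complex $(H^*(X',\C),\wedge\pi^*\omega)$ is exact for all finite \'etale covers $\pi:X'\to X$.
\end{enumerate}
He proved that (A) $\Rightarrow$ (B) $\Rightarrow$ (C) in all dimensions, and that (C) $\Rightarrow$ (A) for surfaces. The last implication was extended to projective threefolds by Hao and Schreieder \cite{HS}, and to K\"ahler threefolds by Pietig \cite{Pi}. On the other hand, building on \cite{CK,SW}, Corr\^ea, Koll\'ar, Schreieder and Wang showed that both (B) $\Rightarrow$ (A) and (C) $\Rightarrow$ (B) fail for projective fivefolds, see \cite{CKSW1} and \cite[Theorem 3]{CKSW2}.

Our first result concerns condition (C) in the remaining dimension.

\begin{theorem}\label{thm:C}
For every $n\geq 4$ there is a smooth complex projective $n$-fold of general type which satisfies {\rm (C)} but not {\rm (B)}. There is also a smooth complex projective $n$-fold with semiample canonical class which satisfies {\rm (C)} but not {\rm (B)}.
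\end{theorem}

Together with \cite{S,HS,Pi}, this determines the exact range of Schreieder's criterion.

\begin{corollary}
Condition {\rm (C)} implies {\rm (A)} for all compact K\"ahler manifolds of dimension $n$ if and only if $n\leq 3$. The same holds with {\rm (B)} in place of {\rm (A)}.
\end{corollary}

Popa and Schnell \cite{PS} proved that no variety of general type satisfies (A). The counterexamples in \cite{CKSW1,CKSW2} are blow-ups of varieties that are smooth over an elliptic curve, so they are neither minimal nor of general type. Two questions are therefore posed in \cite{CKSW1}: whether a variety of general type can fibre smoothly over the circle, and whether Conjecture \ref{conj} holds for projective varieties with nef canonical class. The next two theorems answer them.

\begin{theorem}\label{thm:gt}
For every $n\geq 8$ there is a smooth complex projective $n$-fold of general type and of maximal Albanese dimension which is a $C^\infty$-fibre bundle over the circle.
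\end{theorem}

\begin{theorem}\label{thm:nef}
For every $n\geq 8$ there is a smooth complex projective $n$-fold with semiample, hence nef, canonical class which satisfies {\rm (B)} but not {\rm (A)}.
\end{theorem}

For $p=2,3$ we construct a fourfold $X_p$ of general type with $\pi_1(X_p)\cong\Z^8$, for which the homological obstruction to fibring over the circle is killed by a power of $p$. Condition (C) does not see this obstruction, but Smith theory shows that it is nonzero for $X_3$. On $X_2\times X_3$ the obstruction is killed by powers of two different primes. So it vanishes, and Farrell's theorem \cite{Fa} provides the fibration. The examples with semiample canonical class are logarithmic transforms of isotrivial families of abelian varieties.

Several ideas come from earlier work. The use of characters to cancel cohomology on a quotient of a product of curves is due to Ein and Lazarsfeld \cite[Example 1.13]{EL}. The fourfold $X_3$ is birational to a $(\Z/3)^2$-cover of a product of four elliptic curves, of the kind used by Debarre, Jiang and Lahoz \cite[Example 4.1]{DJL} to produce varieties of general type with $\chi(X,\omega_X)=0$. Conditions (B) and (C) are not birationally invariant, and our main point is that a suitable resolution preserves the cancellation. Making singularities invisible by means of translations on an abelian variety, and playing the primes $2$ and $3$ against each other, are ideas from \cite{CK,SW,CKSW1}.

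\begin{remark}
We do not decide whether (B) implies (A) in dimension four. By Theorem \ref{thm:C}, a proof of this cannot go through (C). We also do not know whether the bound $8$ in Theorems \ref{thm:gt} and \ref{thm:nef} is optimal, or whether a smooth projective variety whose canonical class is both nef and big can satisfy (B).
\end{remark}

\subsection*{Notation}
Varieties are complex and projective, and they may be reducible unless they are said to be smooth. Homology refers to the classical topology. We write $\mu_m$ for the group of $m$-th roots of unity, and $M/\tau$ for the quotient of $M$ by the group generated by an automorphism $\tau$.

\section{Criteria for conditions (B) and (C)}

\subsection{Preliminaries}
Let $A=E_1\times\dots\times E_r$ be a product of elliptic curves. We write $\Lambda=\pi_1(A)$ multiplicatively, and we fix nontrivial elements $t_i\in\pi_1(E_i)\subset\Lambda$. If $M$ is a variety over $A$, i.e.\ with a morphism to $A$, then $\wt M\to M$ denotes the pullback of the universal cover of $A$. A triangulation of $M$ yields a bounded complex $C_*(\wt M)$ of finitely generated free $\Z[\Lambda]$-modules which computes $H_*(\wt M,\Z)$.

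Call $P\in\Z[x]$ \emph{admissible} if it is monic and $P(0)=\pm1$. For an integer $m\geq1$, let $\Sigma_m\subset\Z[\Lambda]$ be the multiplicative set generated by $m$ and by all $P(t_i)$ with $P$ admissible and $1\leq i\leq r$. We put
$$
h^{(m)}_*(M):=\Sigma_m^{-1}H_*(\wt M,\Z),
$$
and we say that $M$ is \emph{$m$-acyclic} if this module is zero. Equivalently, $H_*(\wt M,\Z)$ is annihilated by $m^k\prod_iP_i(t_i)$ for some $k\geq 0$ and some admissible $P_i$.

Localization is exact, and so we have the following two facts. First, let $g:M\to N$ be a surjective morphism over $A$ which is an isomorphism over the complement of a subvariety $Z_0\subset N$, and put $Z=g^{-1}(Z_0)$. Then there is a natural exact sequence
\begin{equation}\label{eq:MV}
\dots\to h^{(m)}_j(Z)\to h^{(m)}_j(Z_0)\oplus h^{(m)}_j(M)\to h^{(m)}_j(N)\to h^{(m)}_{j-1}(Z)\to\cdots.
\end{equation}
Secondly, if a finite $p$-group $G$ acts on $M$ over $A$, then the transfer gives
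\begin{equation}\label{eq:transfer}
h^{(p)}_*(M/G)\cong h^{(p)}_*(M)^G .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $M$ be a variety over $A$.
\begin{enumerate}[(1)]
\item If $M$ is $2$-acyclic and $3$-acyclic, then it is $1$-acyclic.
\item If $M$ is $m$-acyclic and $M'$ is any variety over a product of elliptic curves $A'$, then $M\times M'$ is $m$-acyclic over $A\times A'$.
\item Suppose that $M\to A$ is the composition of a topologically locally trivial fibre bundle $M\to E'$ and a finite \'etale map from $E'$ onto a translate of some $E_i\subset A$. Then $M$ is $1$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $2^ks$ and $3^ks'$ annihilate a module, where $s,s'\in\Sigma_1$, then so does $ss'$. This proves (1). If $s$ annihilates $H_*(\wt M,\Z)$, then $s^2$ annihilates $H_*(\wt M\times\wt M',\Z)$ by the K\"unneth sequence. This proves (2).

In (3) we may assume that $E'$ is connected, of degree $k$ over $E_i$. The components of $\wt E'$ are copies of $\C$. They are permuted transitively by $\Lambda$, and each is preserved by $t_i^k$. The part of $\wt M$ above one component is homotopy equivalent to the fibre of $M\to E'$, so $t_i^k$ acts on its homology as an automorphism of a finitely generated abelian group. Such an automorphism is annihilated by an admissible polynomial $P$: multiply its characteristic polynomial modulo torsion by $x^l-1$, where $l$ is its order on the torsion subgroup. As $\Lambda$ is commutative, $P(t_i^k)\in\Sigma_1$ annihilates $H_*(\wt M,\Z)$.
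\end{proof}

\begin{lemma}\label{lem:homotopic}
Let $g:M\to N$ be a morphism over $A$, and let $\tau$ be an automorphism of $M$ with $g\circ\tau=g$ and $\tau^p=\id$ for a prime $p$. If the restriction of $\tau$ to each fibre of $g$ is homotopic to the identity, then $\tau$ acts trivially on $h_*^{(p)}(M)$.
\end{lemma}

\begin{proof}
Let $k$ be a prime field of characteristic different from $p$. For each fibre $F$ of $g$ we have $H^*(F/\tau,k)=H^*(F,k)^\tau=H^*(F,k)$. By proper base change and the Leray spectral sequences over $\wt N$, the map $\wt M\to\wt M/\tau$ is an isomorphism on cohomology, hence on homology, with coefficients in $k$. Since this holds for all such $k$, it is an isomorphism on homology with coefficients in $\Z[1/p]$. The lemma follows.
\end{proof}

We will also use that a resolution of a variety with quotient singularities induces an isomorphism on fundamental groups \cite[Theorem 7.8]{K1}.

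\subsection{Sufficient conditions}

\begin{proposition}\label{prop:criteria}
Let $X$ be a smooth variety with a morphism $a:X\to A$ which induces an isomorphism on fundamental groups.
\begin{enumerate}[(1)]
\item If $X$ is $m$-acyclic for some $m$, then {\rm (C)} holds with $\omega=a^*\alpha$, for any $\alpha\in H^0(A,\Omega^1_A)$ whose restriction to each $E_i$ is nonzero.
\item If $X$ is $1$-acyclic and $\dim X\geq 3$, then {\rm (B)} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $c\in\C$, let $L(c\omega)$ be the rank one local system with monodromy $t\mapsto\exp(-c\int_t\omega)$. Since $\int_{t_i}\omega\neq0$, we can choose $c\neq 0$ such that its monodromy along each $t_i$ is transcendental. For any character $\chi$ of $\Lambda$ of finite order, the ring homomorphism $\Z[\Lambda]\to\C$ defined by $L(c\omega)\otimes\chi$ then maps $\Sigma_m$ to $\C^*$. The complex $\Sigma_m^{-1}C_*(\wt X)$ is bounded, free and exact, hence contractible. It follows that $H^*(X,L(c\omega)\otimes\chi)=0$.

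Let $\pi:X'\to X$ be a finite \'etale cover. As $\pi_1(X)=\Lambda$ is abelian, $\pi_*\C$ is a sum of characters of finite order. Hence $H^*(X',L(c\pi^*\omega))=0$. By \cite[Lemma 2.2]{S}, the local system of a holomorphic one-form on a compact K\"ahler manifold has no cohomology if and only if cup product with that form is exact on cohomology. This gives (C).

(2) Choose a surjection $\xi:\Lambda\to\Z$ with $\xi(t_i)\neq0$ for all $i$, and let $\Lambda_0$ be its kernel. We may write $\Z[\Lambda]=\Z[\Lambda_0][t^{\pm1}]$ with $\xi(t)=1$. Each $s\in\Sigma_1$ is a Laurent polynomial in $t$ whose highest and lowest coefficients are units of $\Z[\Lambda_0]$. Thus $\Z[\Lambda]/(s)$ is a finitely generated $\Z[\Lambda_0]$-module, and so is $H_*(\wt X,\Z)$.

The infinite cyclic cover $\wt X/\Lambda_0$ of $X$ is therefore a finite-dimensional CW complex, whose fundamental group is finitely presented with noetherian group ring, and whose universal cover has finitely generated homology over that ring. By Wall \cite{Wa}, such a complex is dominated by a finite one. Farrell's theorem \cite{Fa} states that a closed smooth manifold of real dimension at least six with a finitely dominated infinite cyclic cover fibres smoothly over the circle, provided an obstruction in the Whitehead group of its fundamental group vanishes. The Whitehead group of the free abelian group $\Lambda$ is zero \cite{BHS}, so (B) holds.
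\end{proof}

\subsection{An obstruction from Smith theory}

\begin{proposition}\label{prop:smith}
Let $a:X\to A$ be as in Proposition \ref{prop:criteria}, and let $\sigma$ be an automorphism of $X$ over $A$ of prime order $p$. Suppose that a component $D$ of the fixed locus $X^\sigma$ contains a prime divisor $\Pi\subset D$ and a curve $\ell\subset\Pi$, such that $a(\Pi)$ is a point and $\Pi\cdot\ell\neq0$ on $D$. Then $X$ does not satisfy {\rm (B)}. Neither does $X\times M$, for any smooth variety $M$ with nonzero topological Euler characteristic.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $\F_p[\Lambda]$, and let $\mathcal K$ be the rank one local system on $X$ given by $\Lambda\to K^*$. Suppose that $X\times M$ fibres over the circle, where $M$ may be a point. Then some infinite cyclic cover of $X\times M$ has finite-dimensional $\F_p$-homology, so the corresponding local system with stalk $\F_p(t)$ has no homology. The rank of a matrix can only drop under specialization. Hence the tautological local system whose stalk is the fraction field of $\F_p[H_1(X\times M,\Z)/\mathrm{torsion}]$ has no homology either. Every rank one local system on $M$ has nonzero Euler characteristic. The K\"unneth formula thus shows that $C_*(\wt X)\otimes_{\Z[\Lambda]}K$ is exact, and so $H^*(X,\mathcal K)=0$.

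Since $\mathcal K$ is pulled back from $A$, it is equivariant for $\langle\sigma\rangle\cong\Z/p$, with trivial action over $X^\sigma$. The Borel spectral sequence gives $H^*_{\Z/p}(X,\mathcal K)=0$. The action is free outside $X^\sigma$, so the restriction map
$$
H^*_{\Z/p}(X,\mathcal K)\longrightarrow H^*_{\Z/p}(X^\sigma,\mathcal K)=H^*(X^\sigma,\mathcal K)\otimes_{\F_p}H^*(\Z/p,\F_p)
$$
is an isomorphism in large degrees. Hence $H^*(D,\mathcal K)=0$. Again by semicontinuity of ranks, $C_*(\wt D)$ becomes exact over the fraction field of $\Z[\Lambda]$. In particular, $H_2(\wt D,\Z)$ is a torsion $\Z[\Lambda]$-module.

Note that $D$ is smooth. Since $a(\Pi)$ is a point, the preimage of $\Pi$ in $\wt D$ is a disjoint union of copies $\lambda\Pi_1$ of $\Pi$, with $\lambda\in\Lambda$. Let $\ell_1\subset\Pi_1$ be the lift of $\ell$. Intersecting a relation $\sum_\lambda c_\lambda[\lambda\ell_1]=0$ with $\lambda\Pi_1$ yields $c_\lambda(\Pi\cdot\ell)=0$ for each $\lambda$. So $[\ell_1]$ is not torsion, which is a contradiction.
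\end{proof}

\section{The case of general type}\label{sec:gt}

In this section we fix $p\in\{2,3\}$, write $h_*=h_*^{(p)}$ and put
$$
(m_1,m_2,m_3,m_4):=\begin{cases}(4,4,2,2)&\text{if }p=2,\\ (3,3,3,3)&\text{if }p=3.\end{cases}
$$
For $i=1,\dots,4$, let $E_i$ be an elliptic curve with a line bundle $L_i$ of degree one. Let $C_i\to E_i$ be the $\mu_{m_i}$-cover obtained by taking the $m_i$-th root of a section of $L_i^{m_i}$ with simple zeros. Then $g(C_i)\geq2$. Near any point of $E_i$, the cover is given by $x_i^{m_i}=z_i$, where $\mu_{m_i}$ acts on $x_i$ by multiplication and $z_i$ is a local coordinate on $E_i$ which vanishes only at branch points.

The curve $\wt C_i$ is connected and noncompact, and $\wt C_i/\mu_{m_i}=\C$. Hence $H_0(\wt C_i,\Z)=\Z$ is killed by $t_i-1$, the group $H_1(\wt C_i,\Z)$ is free abelian, there is no higher homology, and
\begin{equation}\label{eq:noinv}
H_1(\wt C_i,\C)^{\mu_{m_i}}=0 .
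\end{equation}

\subsection{An auxiliary threefold}
Let $W=C_1\times C_2\times C_3$, considered over $A'=E_1\times E_2\times E_3$. For $w\in\Q^3$ we put $e(w)=(e^{2\pi iw_j})_{j}$. Consider the following elements of $\mu_{m_1}\times\mu_{m_2}\times\mu_{m_3}$:
$$
\gamma:=e(v)\quad\text{with}\quad v=\Big(\frac1{m_1},\frac1{m_2},\frac1{m_3}\Big),\qquad\text{and}\qquad \tau:=e\Big(0,\frac1p,-\frac1p\Big).
$$
Both fix the monomial $x_1x_2x_3$. Let $Z_0$ be the singular locus of $W/\gamma$. For $p=3$ it is the image of the points $(c_1,c_2,c_3)$, and for $p=2$ it is the image of the curves $\{c_1\}\times\{c_2\}\times C_3$, where the $c_i$ run through the ramification points. In both cases $\tau$ acts trivially on $Z_0$.

\begin{lemma}\label{lem:S}
There is a $\tau$-equivariant projective crepant resolution $S\to W/\gamma$, which is an isomorphism outside $Z_0$, with the following properties.
\begin{enumerate}[(1)]
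\item Each component of $S^\tau$ is a curve which is \'etale over a translate of some $E_i\subset A'$. The eigenvalues of $\tau$ on its normal bundle are $\zeta,\zeta^{-1}$, with $\zeta$ a primitive $p$-th root of unity.
\item On the fibre above any point of $Z_0$, $\tau$ is homotopic to the identity.
\end{enumerate}
For $p=3$, the exceptional divisors are copies of $\PP^2$ with normal bundle $\mathcal O(-3)$.
\end{lemma}

\begin{proof}
Locally on $A'$, the map $W/\gamma\to A'$ is a restriction of the toric morphism
$$
\C^3/\gamma\longrightarrow\C^3,\qquad z_i=x_i^{m_i}.
$$
Here $\C^3/\gamma$ is given by the positive octant and the lattice $N=\Z^3+\Z v$. The point $v$ lies in the interior of the triangle spanned by the standard basis $e_1,e_2,e_3$. For $p=3$ we perform the star subdivision at $v$. This is the blow-up of the singularity $\frac13(1,1,1)$, which gives the last assertion. For $p=2$ we subdivide at $v$ and then at $(\frac12,\frac12,0)=2v-e_3$. These modifications are normalized blow-ups of ideals generated by monomials in the $x_i$. As the $x_i$ are well defined up to units on $E_i$, they glue to a projective $\tau$-equivariant morphism $S\to W/\gamma$.

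The triangle has been cut into $m_1=[N:\Z^3]$ triangles. Each has vertices $v,b,b'$, where $b,b'\in N$ lie on one side $\{w_i=0\}$ of the original triangle. All vertices lie in the plane $w_1+w_2+w_3=1$. So the modification is crepant, and the multiplicities of the maximal cones add up to $[N:\Z^3]$. Each multiplicity is therefore one, and $S$ is smooth.

Let $q_0,q_1,q_2$ be the coordinates dual to $v,b,b'$ on the corresponding chart $\C^3$. The exponent of $z_i=x_i^{m_i}$ pairs to $1$ with $v$ and to $0$ with $b$ and $b'$. The exponent of $x_1x_2x_3$ pairs to $1$ with all three. Hence
$$
q_0=z_i\qquad\text{and}\qquad q_0q_1q_2=x_1x_2x_3 .
$$
Now $\tau$ is an element of order $p$ of the torus which fixes these two functions. It thus acts by $(q_0,q_1,q_2)\mapsto(q_0,\zeta q_1,\zeta^{-1}q_2)$, and its fixed locus in the chart is the $q_0$-axis. For $j\neq i$, the $j$-th entry of $b$ or of $b'$ is positive, so $z_j$ vanishes on this axis. The axis therefore maps isomorphically onto the $z_i$-axis, which proves (1).

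The fibre above the origin of $\C^3/\gamma$ is preserved by the torus, which is connected and contains $\tau$. The remaining fibres above $Z_0$ occur only for $p=2$, and they are isomorphic to $\PP^1$, whose automorphism group is connected. This proves (2).
\end{proof}

\begin{lemma}\label{lem:trivial}
The automorphism $\tau$ acts trivially on $h_*(S)$.
\end{lemma}

\begin{proof}
Put $H=\bigotimes_{i=1}^3H_1(\wt C_i,\Z)$. Since $t_i-1\in\Sigma_p$, the K\"unneth formula and \eqref{eq:transfer} give $h_*(W/\gamma)=\Sigma_p^{-1}H^\gamma$. By \eqref{eq:noinv}, each character of $\mu_{m_1}\times\mu_{m_2}\times\mu_{m_3}$ that occurs in $H\otimes\C$ has exponents $(k_1,k_2,k_3)$ with $0<k_i<m_i$. It is trivial on $\gamma$ if and only if $\sum k_i/m_i\in\Z$. The solutions are
$$
(1,1,1),\ (3,3,1)\quad\text{for }p=2,\qquad\qquad(1,1,1),\ (2,2,2)\quad\text{for }p=3 .
$$
In each case $k_2\equiv k_3 \bmod p$, so the character is trivial on $\tau$. As $H$ is torsion free, $\tau$ acts trivially on $H^\gamma$, and hence on $h_*(W/\gamma)$.

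Let $Z\subset S$ be the preimage of $Z_0$. By Lemmas \ref{lem:S}(2) and \ref{lem:homotopic}, $\tau$ acts trivially on $h_*(Z)$. We apply the idempotent $1-\frac1p\sum_{k=0}^{p-1}\tau^k$ to the exact sequence \eqref{eq:MV} for $S\to W/\gamma$. It kills $h_*(Z)$ and $h_*(W/\gamma)$, hence also $h_*(S)$.
\end{proof}

\subsection{The fourfolds \texorpdfstring{$X_2$ and $X_3$}{X2 and X3}}
Let $\eta$ be a generator of the group $\mu_p$ which acts on $C_4$, and put
$$
\overline X_p:=(S\times C_4)/(\tau,\eta).
$$
Let $X_p\to\overline X_p$ be the functorial resolution \cite[Theorem 3.36]{K2}. It is projective, it is an isomorphism over the smooth locus, and its formation commutes with smooth morphisms. There is a natural generically finite morphism $a:X_p\to A=A'\times E_4$.

\begin{proposition}\label{prop:Xp}
The smooth fourfold $X_p$ has the following properties.
\begin{enumerate}[(1)]
\item It is of general type.
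\item It is $p$-acyclic.
\item The map $a_*:\pi_1(X_p)\to\pi_1(A)$ is an isomorphism.
\item For $p=3$, it satisfies the assumptions of Proposition \ref{prop:smith}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:S}(1), the singular locus of $\overline X_p$ is a disjoint union of curves, each of which is \'etale over a translate of some $E_i$. Along these curves, $\overline X_p$ is \'etale locally isomorphic to $\C\times(\C^3/\mu_p)$, where $\mu_p$ acts with weights $(1,-1,1)$.

(1) These singularities are terminal by the Reid--Tai criterion. The quotient maps $W\to W/\gamma$ and $S\times C_4\to\overline X_p$ are \'etale in codimension one, and $S\to W/\gamma$ is crepant. So $K_{\overline X_p}$ is nef and big, and $X_p$ is of general type.

(2) The K\"unneth formula gives $h_*(S\times C_4)=h_*(S)\otimes_\Z h_1(C_4)$. By Lemma \ref{lem:trivial}, $\sum_{k=0}^{p-1}(\tau,\eta)^k$ acts on this module as $1\otimes\sum_{k=0}^{p-1}\eta^k$, which is zero by \eqref{eq:noinv}. Hence $h_*(\overline X_p)=0$ by \eqref{eq:transfer}. By functoriality, $X_p\to\overline X_p$ is locally the product of $\C$ with a resolution of $\C^3/\mu_p$. The preimage of each singular curve is thus a locally trivial fibre bundle over that curve. By Lemma \ref{lem:basic}(3), the singular locus and its preimage are $p$-acyclic. So is $X_p$, by \eqref{eq:MV}.

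(3) Let $G\subset\prod_{i=1}^4\mu_{m_i}$ be generated by $(\gamma,1)$ and $(\tau,\eta)$. This group surjects onto each factor, and $X_p$ is a resolution of $(\prod_iC_i)/G$. It therefore suffices to show that $(\prod_i\wt C_i)/G$ is simply connected. We use Armstrong's theorem \cite{Ar}: if a group $\Gamma$ acts properly discontinuously on a simply connected manifold, then the quotient has fundamental group $\Gamma/\Gamma^0$, where $\Gamma^0$ is generated by the elements that have a fixed point.

Let $U_i$ be the universal cover of $\wt C_i$, and let $\Gamma_i$ be the group of all lifts to $U_i$ of the elements of $\mu_{m_i}$. Since $U_i/\Gamma_i=\C$, the group $\Gamma_i$ is generated by the nontrivial stabilizers of points. Each of these maps isomorphically onto $\mu_{m_i}$. Let $\Gamma\subset\prod_i\Gamma_i$ be the preimage of $G$, so that $(\prod_i\wt C_i)/G=(\prod_iU_i)/\Gamma$. Every element of $G$ has a lift with a fixed point, so $\Gamma^0$ surjects onto $G$.

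Fix $i$, and choose $g\in G$ whose $i$-th component $g_i$ generates $\mu_{m_i}$. Let $\Omega\subset\Gamma_i$ be the set of lifts of $g_i$ that have a fixed point. This set generates $\Gamma_i$, is invariant under conjugation and consists of elements of order $m_i$. Hence the elements $\alpha\beta^{-1}$ with $\alpha,\beta\in\Omega$ generate the kernel of $\Gamma_i\to\mu_{m_i}$. We can extend $\alpha$ and $\beta$ to lifts of $g$ which have fixed points and agree in the other three components. So $\alpha\beta^{-1}\in\Gamma^0$. As this holds for all $i$, the group $\Gamma^0$ contains the kernel of $\Gamma\to G$, and so $\Gamma^0=\Gamma$.

(4) The automorphism $(\id,\eta)$ descends to $\overline X_3$, and by functoriality it lifts to an automorphism $\sigma$ of $X_3$ over $A$ of order three. Let $c\in C_4$ be a ramification point. The strict transform $D$ of the image of $S\times\{c\}$ is a divisor which is fixed pointwise by $\sigma$, so it is a component of the fixed locus. It contains the free quotient $(S\setminus S^\tau)/\tau$ as an open subset. Let $\Pi_0\cong\PP^2$ be an exceptional divisor of $S$. It is $\tau$-invariant, it maps to a point of $A'$, and it meets $S^\tau$ in finitely many points by Lemma \ref{lem:S}(1). Let $\Pi\subset D$ be the closure of $(\Pi_0\setminus S^\tau)/\tau$, and let $\ell$ be the image of a line in $\Pi_0$ that avoids $S^\tau$. Since $\Pi_0$ has degree $-3$ on that line, $\Pi\cdot\ell<0$.
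\end{proof}

\section{The case of nef canonical class}\label{sec:nef}

In this section $d\in\{3,6\}$, and $p$ runs through the prime divisors of $d$. We construct a smooth variety $N_d$, which has dimension four for $d=3$ and dimension eight for $d=6$.

\subsection{A group generated by reflections}
Let $F$ be an elliptic curve with a point $b$ of order $d$. Consider the abelian variety
$$
Y:=\{(y_1,\dots,y_d)\in F^d\mid y_1+\dots+y_d=0\},
$$
and let $\tau$ be the translation of $Y$ by $(b,\dots,b)$. For $k\neq l$ and $c\in F$, let $s_{kl}^c$ be the involution of $Y$ which replaces $(y_k,y_l)$ by $(y_l+c,y_k-c)$ and keeps the other coordinates. We call these involutions \emph{reflections}. Since $d\geq3$, a reflection $g=s_{kl}^c$ has the following properties.
\begin{enumerate}[(i)]
\item Its fixed locus $Y^g$ is a translate of the connected group $Y_{kl}=\{y_k=y_l\}\cong F^{d-2}$. Translations by $Y_{kl}$ commute with $g$, and $\tau$ is such a translation.
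\item If $\tau^j\neq\id$, then $g\tau^j$ has no fixed point, because it moves each coordinate other than $y_k$ and $y_l$.
\end{enumerate}

Put $r=2d-2$, and let $g_{2k-1}=s_{kd}^b$ and $g_{2k}=s_{kd}^0$ for $k=1,\dots,d-1$. The product $g_{2k-1}g_{2k}$ adds $b$ to $y_k$ and subtracts $b$ from $y_d$. Since $-(d-1)b=b$, we get
\begin{equation}\label{eq:product}
g_1g_2\cdots g_r=\tau .
\end{equation}
Let $G$ be the group generated by the $g_j$. It is contained in $Y[d]\rtimes\mathfrak S_d$. So it is finite, $\tau$ is central in $G$, and all conjugates of the $g_j$ are reflections.

\subsection{The construction}
For each $p$ we choose an elliptic curve $E_p$ and a morphism $\varphi_p:E_p\to\PP^1$ of degree $p$. If $d=6$, we arrange that $\varphi_2$ and $\varphi_3$ have no common critical value. Choose distinct points $u_1,\dots,u_r\in\C\subset\PP^1$ that are not critical values of any $\varphi_p$. We put
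$$
A:=\prod_pE_p,\qquad T:=\PP^1\times A,\qquad\Delta_j:=\{u_j\}\times A,\qquad B_p:=\{(u,e)\in T\mid u=\varphi_p(e_p)\}.
$$
By these choices, $\sum\Delta_j+\sum B_p$ is a simple normal crossing divisor. Let $T^\circ$ be its complement.

Let $\rho_0:\pi_1(\C\setminus\{u_1,\dots,u_r\})\to G$ send the standard generators to $g_1,\dots,g_r$. By \eqref{eq:product}, it sends a meridian of $\infty$ to $\tau^{-1}$. Write $\tau^{-1}=\prod_p\tau_p$, where $\tau_p\in\langle\tau\rangle$ has order $p$. On $\PP^1\times E_p$, the difference between the graph of $\varphi_p$ and $\{\infty\}\times E_p$ is linearly equivalent to the pullback of a divisor of degree $p$ on $E_p$. It is therefore divisible by $p$ in the Picard group. The resulting cyclic cover defines a homomorphism $\psi_p$ from the fundamental group of the complement of these two curves to $\langle\tau_p\rangle$, which sends their meridians to $\tau_p$ and $\tau_p^{-1}$, respectively.

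We pull these homomorphisms back to $T^\circ\setminus(\{\infty\}\times A)$. Since $\tau$ is central, $\rho:=\rho_0\cdot\prod_p\psi_p$ is a homomorphism. It is trivial on the meridian of $\{\infty\}\times A$, and so it induces
$$
\rho:\pi_1(T^\circ)\longrightarrow G .
$$
This sends a suitable meridian of $\Delta_j$ to $g_j$, and a meridian of $B_p$ to $\tau_p$. In particular, $\rho$ is surjective. Let $V\to T$ be the associated normal connected $G$-cover.

The stabilizer of a point of $V$ is a direct product of cyclic groups, one for each branch divisor through its image in $T$. The factor for $\Delta_j$ is generated by a reflection, and the factor for $B_p$ by $\tau_p$. Hence $V$ is smooth: locally it is obtained by taking a square root of the equation of $\Delta_j$ and a $p$-th root of the equation of $B_p$.

Let $G$ act diagonally on $Y\times V$. By (ii), each nontrivial stabilizer is generated by a single reflection $g$. The points with nontrivial stabilizer thus form a disjoint union of smooth subvarieties $Y^g\times V^g$ of codimension two. Let $\Bl(Y\times V)$ be the blow-up along this union, and put
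$$
N_d:=\Bl(Y\times V)/G .
$$
This is the crepant resolution of the transversal $A_1$-singularities of $(Y\times V)/G$. It has dimension $d+\dim A$, and it comes with morphisms $f:N_d\to T$ and $a:N_d\to A$.

\begin{proposition}\label{prop:Nd}
The smooth variety $N_d$ has the following properties.
\begin{enumerate}[(1)]
\item Its canonical class is semiample.
\item It is $p$-acyclic for each prime $p$ that divides $d$.
\item The map $a_*:\pi_1(N_d)\to\pi_1(A)$ is an isomorphism.
\item For $d=3$, it satisfies the assumptions of Proposition \ref{prop:smith}.
\item For $d=6$, every holomorphic one-form on it has a zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The action of $G$ on $Y\times V$ is free in codimension one, and the resolution is crepant. The Hurwitz formula for $V\to T$ thus gives
$$
K_{N_d}\sim_\Q f^*\Big(K_T+\frac12\sum_j\Delta_j+\sum_p\Big(1-\frac1p\Big)B_p\Big).
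$$
The class in brackets is the sum of the pullbacks of a class of degree $d-3+\sum_p(1-1/p)$ on $\PP^1$ and of classes of degree $p-1$ on the $E_p$. So it is ample.

(2) The automorphism $(\tau,\id)$ of $Y\times V$ commutes with $G$. It induces an automorphism of $N_d$ over $T$, which we again call $\tau$. Let $v\in V$ have stabilizer $I$. The fibre of $f$ above the image of $v$ is the quotient by $I$ of the fibre of $\Bl(Y\times V)$ above $v$. Put $Y_I=Y_{kl}$ if $I$ contains a reflection $s_{kl}^c$, and $Y_I=Y$ otherwise. By (i), translations by $Y_I$ commute with $I$ and preserve the centre of the blow-up over a neighbourhood of $v$. So the connected group $Y_I$ acts on that fibre of $f$, and it contains $\tau$. By Lemma \ref{lem:homotopic} and \eqref{eq:transfer},
$$
h_*^{(p)}(N_d)\cong h_*^{(p)}(N_d/\tau_p).
$$

Locally, the centre of the blow-up is defined by two coordinates. The quotient map $Y\times V\to Y/\tau_p\times V/\tau_p$ is either \'etale or raises a third coordinate to the $p$-th power. Hence the blow-up commutes with this quotient, and
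$$
N_d/\tau_p\cong\Bl(Y/\tau_p\times V/\tau_p)\big/(G/\langle\tau_p\rangle).
$$
The cover $V/\tau_p\to T$ is defined by $\rho$ modulo $\tau_p$, which does not involve $\psi_p$. It is thus pulled back from a cover $V'$ of $\PP^1\times\prod_{q\neq p}E_q$, that is, $V/\tau_p\cong V'\times E_p$ with trivial action on $E_p$. The components of the preimage of $\Delta_j$ are products with $E_p$, and hence so is the centre of the blow-up. It follows that $N_d/\tau_p\cong N'\times E_p$ for some variety $N'$ over $\prod_{q\neq p}E_q$. This product is $p$-acyclic by items (2) and (3) of Lemma \ref{lem:basic}.

(3) Over $T^\circ$, the map $f$ is a fibre bundle with fibre $Y$. We claim that $\pi_1(Y)$ has trivial image in $\pi_1(N_d)=\pi_1((Y\times V)/G)$. For $k<d$, let $F_k\subset Y$ be the elliptic curve on which $y_k=-y_d$ and all other coordinates vanish. The groups $\pi_1(F_k)$ generate $\pi_1(Y)$. Since $V$ is connected, the homotopy class of $F_k\times\{v\}\to(Y\times V)/G$ does not depend on $v$. Choose $v$ fixed by $s_{kd}^0$. This reflection acts as $-1$ on $F_k$, so the map factors through $F_k/\pm1\cong\PP^1$. This proves the claim.

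It follows that $\pi_1(N_d)$ is a quotient of $\pi_1(T^\circ)$. The exceptional divisors above $\Delta_j$ have multiplicity one in $f^*\Delta_j$, so the meridians of $\Delta_j$ are trivial in $\pi_1(N_d)$. The components of $f^*B_p$ have multiplicity $p$, so a meridian $\beta_p$ of $B_p$ satisfies $\beta_p^p=1$. Restricting to a general line $\PP^1\times\{e\}$, we find $\prod_p\beta_p=1$ for suitable meridians. Their orders are coprime, so each $\beta_p$ is trivial. Hence $\pi_1(T^\circ)\to\pi_1(N_d)$ factors through $\pi_1(T)=\pi_1(A)$. The resulting surjection $\pi_1(A)\to\pi_1(N_d)$ is a section of $a_*$, and so $a_*$ is an isomorphism.

(4) We take $\sigma=\tau$. It is also induced by the automorphism $(\id,\tau^{-1})$ of $Y\times V$. Since $\langle\tau\rangle=\langle\tau_3\rangle$, it fixes the divisor $f^{-1}(B_3)$ pointwise. Let $v\in V$ lie above $\Delta_1\cap B_3$, and let $g$ be the reflection that fixes $v$. Let $\Pi\subset N_3$ be the image of the part of the exceptional divisor above $Y^g\times\{v\}$, and let $D$ be the component of $f^{-1}(B_3)$ that contains it. Then $a(\Pi)$ is a point. Let $R$ be the minimal resolution of $\C^2/\pm1$, with exceptional curve $\ell$. Near a ruling of $\Pi$, the inclusions $\Pi\subset D\subset N_3$ are modelled on
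$$
\ell\times\C\times\{0\}\subset R\times\C\times\{0\}\subset R\times\C^2 .
$$
Thus $\Pi\cdot\ell=-2$ on $D$.

(5) Let $v\in V$ lie above a point of the nonempty set $\Delta_1\cap B_2\cap B_3$. Near $v$, the map $V\to T$ is given by $(w_1,w_2,w_3)\mapsto(w_1^2,w_2^2,w_3^3)$, so its differential at $v$ is zero. For general $y\in Y$, the point $(y,v)$ has trivial stabilizer, and so $da=0$ at the corresponding point of $N_6$. By (3) and Hodge theory, all holomorphic one-forms on $N_6$ are pulled back from $A$. They therefore all vanish at this point.
\end{proof}

\section{Proof of Theorems \texorpdfstring{\ref{thm:C}, \ref{thm:gt} and \ref{thm:nef}}{1.2, 1.4 and 1.5}}

For $k\geq0$, let $M_k$ be the product of $k$ curves of genus two.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be one of the fourfolds $X_3$ and $N_3$. By Propositions \ref{prop:Xp} and \ref{prop:Nd}, $X\times M_{n-4}$ is of general type in the first case and has semiample canonical class in the second. By Proposition \ref{prop:smith}, it does not satisfy (B).

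By Proposition \ref{prop:criteria}(1), $X$ satisfies (C) for some $\omega$. Any connected finite \'etale cover of $X\times M_{n-4}$ is dominated by a product $X'\times M'$ of finite \'etale covers of the factors. Cup product with the pullback of $\omega$ is exact on $H^*(X'\times M',\C)$ by the K\"unneth formula. The corresponding complex for the intermediate cover is a direct summand, by the projection formula. Hence $X\times M_{n-4}$ satisfies (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gt}]
By Proposition \ref{prop:Xp}, the eightfold $X=X_2\times X_3$ is of general type. It has a generically finite morphism to a product of eight elliptic curves which induces an isomorphism on fundamental groups. By Lemma \ref{lem:basic}(2), $X$ is both $2$-acyclic and $3$-acyclic, so it is $1$-acyclic by Lemma \ref{lem:basic}(1). By Proposition \ref{prop:criteria}(2), $X$ fibres smoothly over the circle. So does $X\times M_{n-8}$, which is of general type and of maximal Albanese dimension.
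\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
By Proposition \ref{prop:Nd} and Lemma \ref{lem:basic}(1), the eightfold $N_6$ is $1$-acyclic, and so it satisfies (B) by Proposition \ref{prop:criteria}(2). Hence $N_6\times M_{n-8}$ satisfies (B), and its canonical class is semiample. A holomorphic one-form on this product is a sum of pullbacks of one-forms from $N_6$ and from the curves of genus two. Each of these has a zero, the first one by Proposition \ref{prop:Nd}(5). So the sum has a zero, and (A) fails.
\end{proof}

\end{document}
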